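\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{indentfirst}

\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\CL}{\mathcal{L}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\title{Energy quantization for anisotropic harmonic maps in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study maps from a planar domain into a closed manifold, with an energy density that is an arbitrary positive quadratic form in the gradient, as in the models of nematic liquid crystals. For sequences of approximate critical points, we prove the energy identity and the no-neck property, and we determine exactly which Orlicz bounds on the tension field imply them for all targets. The condition is new also for the Dirichlet energy: it is weaker than every $L^p$ bound with $p>1$, whereas no $L\log^\gamma L$ bound suffices. Furthermore, we show that a nonconstant entire solution of finite energy exists whenever the target has a nontrivial higher homotopy group.
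\end{abstract}

\section{Introduction}

This paper is concerned with the loss of compactness for elastic energies of manifold-valued maps in the plane. An energy that is quadratic in the gradient is invariant under dilations in dimension two. A sequence of approximate equilibria can therefore concentrate at points and split off entire solutions, which are called bubbles. One asks whether the bubbles account for all the energy lost in the weak limit, and whether their images are attached to each other and to the image of that limit. These two statements are known as the energy identity and the no-neck property.

For the Dirichlet energy, the theory starts with Sacks and Uhlenbeck \cite{SU}, who also proved that a bubble exists if the target is not aspherical. Let us recall what is known about quantization. Sequences of harmonic maps are treated in \cite{Jost,Parker}. When the tension fields are bounded in $L^2$, the energy identity is proved in \cite{Qing,DT,Wang} and the no-neck property in \cite{QT,LW}. For general targets, the exponent was lowered to $p\geq6/5$ by Li and Zhu \cite{LZ2}, and to all $p>1$ by Wang, Wei and Zhang \cite{WWZ}. An example of Parker \cite{Parker} shows that an $L^1$ bound is not enough. In between, an $L\log L$ bound gives compactness at small energy \cite{LZ1,ST}, and it gives the energy identity if the target is a round sphere \cite{LZ1}. To our knowledge, it has not been decided where the threshold lies for general targets.

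The elastic energies of liquid crystals are anisotropic. For the Oseen--Frank energy of a unit vector field \cite{HKL} and for the biaxial energy of an orthonormal frame field, the planar hydrodynamics has global solutions whose singularities are caused by concentration of energy \cite{HX,WW,LWX}. The quantization theorems above do not apply to these energies, which are not conformally invariant. There is no holomorphic Hopf differential, the principal part of the equation couples the components of the map, and the antisymmetric structure used in \cite{LR} is absent.

Our aim is to establish the bubbling theory for every positive quadratic energy and every closed target, under the optimal Orlicz condition on the tension field. Two difficulties have to be overcome.

The first one is to control the long annuli between bubbles. On such an annulus, the map is close to a multiple of the fundamental matrix of a constant coefficient system, which is not radial. We observe that the Pohozaev integral of this solution equals its energy per unit logarithmic length. Hence the invariance under dilations alone controls the only mode that does not decay.

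The second one is that the Pohozaev identity contains the product of the tension field and the gradient, which is not controlled near $L^1$. We replace the identity by a bound on the divergence of the stress tensor, and we propagate this bound from the smallest bubbles to the largest. A fixed power is lost at each generation. This loss is real: a neck carrying a flux $b$ can be balanced, across one bubble, by two necks carrying the flux $b^2/2$. This is the reason why no fixed power of the logarithm suffices.

We write $B_r(x)$ for the open disc of radius $r$ centered at $x$, and $B_r=B_r(0)$. Greek indices take the values $1,2$, and are summed when repeated.

\subsection{Anisotropic harmonic maps}

Let $N\subset\R^m$ be a smooth closed connected submanifold, and let $\Pi$ be the nearest point projection onto $N$. For each $y\in N$, let $W(y,P)$ be a positive definite quadratic form in $P=(P_1,P_2)\in T_yN\times T_yN$, depending smoothly on $y$. For an open set $\Omega\subset\R^2$ and $u:\Omega\to N$, the energy is
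\begin{align*}
E(u)=\int_\Omega W(u,\nabla u)\ud x.
\end{align*}
We say that $u\in W^{1,2}_{\rm loc}$ has the tension field $\tau(u)\in L^1_{\rm loc}(\Omega;\R^m)$ if
\begin{align}\label{tension}
\frac{\ud}{\ud s}\Big|_{s=0}E\big(\Pi(u+s\zeta)\big)=-\int_\Omega\tau(u)\cdot\zeta\,\ud x,\quad\forall\zeta\in C_c^\infty(\Omega;\R^m).
\end{align}
A \emph{bubble} is a smooth nonconstant map $\omega:\R^2\to N$ with $\tau(\omega)=0$ and $E(\omega)<\infty$.

The Dirichlet energy corresponds to $W=\frac12|P|^2$. For $N=S^2$ and any $k_1,k_2,k_3>0$, the Oseen--Frank density of a field $\mathbf n(x_1,x_2)$,
\begin{align*}
2W=k_1(\dv\mathbf n)^2+k_2(\mathbf n\cdot\curl\mathbf n)^2+k_3|\mathbf n\times\curl\mathbf n|^2+k\big({\rm tr}(\nabla\mathbf n)^2-(\dv\mathbf n)^2\big),
\end{align*}
is positive definite if $k=\min k_i$. The last term is a null Lagrangian and does not affect $\tau$. For $N=SO(3)$, the biaxial density with twelve positive constants is positive definite in the form given by Li, Wang and Xu \cite[Section 2]{LWX}.

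We say that a sequence $u_n:\Omega\to N$ satisfies the \emph{energy identity} if there are a map $u$, bubbles $\omega_1,\dots,\omega_l$ $(l\geq0)$, points $x_n^i\to x^i\in\Omega$ and scales $\rho_n^i\to0$ with
\begin{align}\label{separation}
\frac{\rho_n^i}{\rho_n^j}+\frac{\rho_n^j}{\rho_n^i}+\frac{|x_n^i-x_n^j|}{\rho_n^i+\rho_n^j}\to\infty,\quad i\neq j,
\end{align}
such that $u_n\rightharpoonup u$ and $u_n(x_n^i+\rho_n^i\,\cdot)\rightharpoonup\omega_i$ in $W^{1,2}_{\rm loc}$, and
\begin{align}\label{identity}
W(u_n,\nabla u_n)\ud x\rightharpoonup W(u,\nabla u)\ud x+\sum_{i=1}^lE(\omega_i)\delta_{x^i}
\end{align}
as measures on $\Omega$. It has the \emph{no-neck property} if, in addition, the limits $\omega_i(\infty)$ exist and
\begin{align}\label{no-neck}
u_n-u-\sum_{i=1}^l\Big[\omega_i\Big(\frac{\cdot-x_n^i}{\rho_n^i}\Big)-\omega_i(\infty)\Big]\to0\quad\text{in }W^{1,2}_{\rm loc}(\Omega)\cap C^0_{\rm loc}(\Omega).
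\end{align}

\subsection{Main results}

Our first theorem gives quantization under a logarithmic Morrey condition.

\begin{theorem}\label{quantization-theorem}
For every $\Lambda>0$ there exists $\gamma=\gamma(N,W,\Lambda)$ with the following property. Assume that $u_n\in W^{1,2}_{\rm loc}(\Omega;N)$ are continuous, that $\int_\Omega|\nabla u_n|^2\ud x\leq\Lambda$, and that for some $K>0$,
\begin{align}\label{morrey}
\int_{B_s(x)}|\tau(u_n)|\ud x\leq K|\log s|^{-\gamma}\quad\text{whenever }B_s(x)\subset\Omega,\ s\leq1/e.
\end{align}
Then a subsequence satisfies the energy identity and has the no-neck property.
\end{theorem}

The bubble tree is constructed as in \cite{Parker}, and the necks are estimated by a Pohozaev integral and a three-annulus inequality, in the spirit of \cite{DT,QT,LW}. The new ingredients are the coercivity of this integral in Lemma \ref{three-annuli} and the stress estimate \eqref{stress-node}.

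The exponent $\gamma$ cannot be chosen independently of the data, even for the Dirichlet energy. In fact, we have a complete characterization.

\begin{theorem}\label{optimal-theorem}
Let $\Phi:[0,\infty)\to[0,\infty)$ be such that $\Phi(0)=0$ and $\Phi(t)/t$ is nondecreasing. Consider sequences of continuous $W^{1,2}_{\rm loc}$ maps with
\begin{align}\label{orlicz}
\sup_n\int_\Omega\big(|\nabla u_n|^2+\Phi(|\tau(u_n)|)\big)\ud x<\infty.
\end{align}
The following statements are equivalent.
\begin{itemize}
\item[\rm(i)] $\Phi(t)/(t\log^\gamma t)\to\infty$ as $t\to\infty$, for every $\gamma>0$.
\item[\rm(ii)] For all $N$, $W$ and $\Omega$, every such sequence has a subsequence that satisfies the energy identity and has the no-neck property.
\item[\rm(iii)] For all $N$, with $W=\frac12|P|^2$ and $\Omega=B_1$, every such sequence of smooth maps has a subsequence that satisfies the energy identity.
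\end{itemize}
\end{theorem}

Thus $\Phi(t)=t^p$ with $p>1$ is admissible, which extends \cite{WWZ} to anisotropic energies, and so is $\Phi(t)=t\exp\sqrt{\log(1+t)}$. On the other hand, the energy identity for approximate harmonic maps into general targets fails under an $L\log L$ bound, and under every $L\log^\gamma L$ bound. As in the examples of \cite{Parker,LiW}, the lost energy sits on a long geodesic neck. What is new is a tree of bubbles which holds this neck with very little tension.

The third theorem is the anisotropic version of the existence theorem of \cite{SU}.

\begin{theorem}\label{existence-theorem}
If $\pi_j(N)\neq0$ for some $j\geq2$, then there exists a bubble for every $W$.
\end{theorem}

Since $\pi_3(SO(3))\neq0$, the biaxial energy has a nonconstant planar equilibrium of finite energy for all positive elastic constants, although $\pi_2(SO(3))=0$. The proof uses the gradient flow, following Struwe \cite{Struwe}, together with Theorem \ref{quantization-theorem}.

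The paper is arranged as follows. In Section \ref{stress-section}, we introduce the stress tensor and derive the estimates at small energy. Section \ref{quantization-section} contains the analysis of the necks and the proof of Theorem \ref{quantization-theorem}. The counterexamples for Theorem \ref{optimal-theorem} are constructed in Section \ref{optimal-section}, and Theorem \ref{existence-theorem} is proved in Section \ref{existence-section}.

\section{Stress tensor and small energy estimates}\label{stress-section}

In this section, we compare an approximate solution of small energy with an exact one. The letter $C$ denotes constants depending only on $N$ and $W$, while $C'$ may also depend on $K$ and $\gamma$.

We first remove the constraint by extending the energy so that $N$ becomes totally geodesic, a device familiar from \cite{Helein}. For $y$ near $N$ and $P\in\R^{m\times2}$, we split $P$ into a tangential part and a remainder, and set
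\begin{align*}
W(y,P)=W\big(\Pi(y),D\Pi(y)P\big)+\frac12|P-D\Pi(y)P|^2.
\end{align*}
Gluing this with $\frac12|P|^2$ away from $N$, we obtain $W(y,P)=\frac12\BA(y)P\cdot P$ for all $y\in\R^m$. Here $\BA$ is smooth, symmetric, uniformly positive, and constant outside a compact set. Maps with values close to $N$ satisfy
\begin{align}\label{splitting}
E(u)=E(\Pi(u))+\frac12\int|\nabla(u-\Pi(u))|^2\ud x.
\end{align}
At an $N$-valued map, the last term has zero first variation. Hence \eqref{tension} is equivalent to
\begin{align}\label{equation}
\dv\big(\BA(u)\nabla u\big)-\BB(u)(\nabla u,\nabla u)=\tau(u),
\end{align}
where $\BB(y)(P,P)\cdot\zeta=\frac12(D\BA(y)\zeta)P\cdot P$. We use \eqref{equation} to define $\tau$ for $\R^m$-valued maps as well. It can be tested with bounded functions in $W_0^{1,2}$.

The stress tensor, and its action on a vector field $X$, are given by
\begin{align*}
T_{\alpha\beta}(u)=(\BA(u)\nabla u)_\alpha\cdot\partial_\beta u-W(u,\nabla u)\delta_{\alpha\beta},\quad
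\langle T(u),\nabla X\rangle=\int T_{\alpha\beta}(u)\partial_\alpha X_\beta\,\ud x.
\end{align*}
It is trace-free, and $\partial_\alpha T_{\alpha\beta}(v)=\tau(v)\cdot\partial_\beta v$ for smooth $v$. The norms $\|\nabla u\|_{L^2}$, $\|T(u)\|_{L^1}$ and $\|\tau(u)\|_{L^1}$ are invariant under dilations.

The next lemma is classical, see \cite{Morrey} and \cite[Chapters V and VI]{Gia}.

\begin{lemma}\label{classical}
There exists $\ve_1>0$ with the following property. Let $v\in W^{1,2}(B_r;\R^m)$ be either a weak solution of $\tau(v)=0$ with $\osc v\leq\ve_1$, or a minimizer of $E$ with $\|\nabla v\|_{L^2}\leq\ve_1$. Then $v$ is a smooth solution, and
\begin{align*}
r|\nabla v|+r^2|\nabla^2v|\leq C\|\nabla v\|_{L^2(B_r)}\quad\text{in }B_{r/2}.
\end{align*}
\end{lemma}

Indeed, hole filling gives a H\"older estimate in both cases, and the Schauder theory then gives uniform interior bounds on all derivatives. The right-hand side is linear in $\|\nabla v\|_{L^2}$ because, with these bounds, \eqref{equation} is a linear elliptic system for $v$ minus its mean.

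\begin{lemma}\label{comparison}
Let $D$ be a disc or a round annulus. There are $\ve_D,C_D>0$, depending only on $N$, $W$ and the shape of $D$, such that the following holds. If $u\in W^{1,2}(D)$, $\tau(u)\in L^1(D)$ and $\|\nabla u\|_{L^2(D)}+\osc_Du\leq\ve_D$, then a minimizer $v$ of $E$ in $u+W_0^{1,2}(D;\R^m)$ is smooth in $D$ and satisfies $\|\nabla v\|_{L^2}\leq C\|\nabla u\|_{L^2}$ and
\begin{align}\label{comparison-estimate}
\|\nabla(u-v)\|_{L^2(D)}+\|T(u)-T(v)\|_{L^1(D)}\leq C_D\|\tau(u)\|_{L^1(D)}^{1/2}.
\end{align}
\end{lemma}

\begin{proof}
A minimizer exists by the direct method, and $E(v)\leq E(u)$ gives the first bound. Put $w=u-v$ and $d={\rm dist}(\cdot,\partial D)$. Lemma \ref{classical} yields $|\nabla v|\leq C\ve_D/d$, and Hardy's inequality reads $\|w/d\|_{L^2}\leq C_D\|\nabla w\|_{L^2}$. On the disc $B_{d(x)/2}(x)$, the oscillation of $w$ is therefore at most $C\ve_D$, and the mean of $|w|$ is at most $C_D\ve_D$. Consequently,
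\begin{align*}
\|w\|_{L^\infty}\leq C_D\ve_D,\qquad\big\||w||\nabla v|\big\|_{L^2}\leq C_D\ve_D\|\nabla w\|_{L^2}.
\end{align*}
Testing the difference of the equations for $u$ and $v$ with $w$, we get
\begin{align*}
\|\nabla w\|_{L^2}^2&\leq C\int_D\big(|w||\nabla v||\nabla w|+|w||\nabla w|^2+|w|^2|\nabla v|^2+|w||\tau(u)|\big)\ud x\\
&\leq C_D\ve_D\big(\|\nabla w\|_{L^2}^2+\|\tau(u)\|_{L^1}\big).
\end{align*}
For small $\ve_D$, this bounds the first term in \eqref{comparison-estimate}. The bound on the second term follows from $|T(u)-T(v)|\leq C|\nabla w|(|\nabla u|+|\nabla v|)+C|w||\nabla v|^2$.
\end{proof}

From now until the end of Section \ref{quantization-section}, the maps $u,u_n\in W^{1,2}_{\rm loc}(\Omega;N)$ are continuous and satisfy \eqref{morrey} with some $\gamma>2$. We abbreviate $\delta(s)=|\log s|^{-\gamma/2}$.

\begin{proposition}\label{small-energy}
There exist $\ve_0=\ve_0(N,W)>0$ and $r_0=r_0(N,W,K,\gamma)>0$ with the following property. If $r\leq r_0$, $\overline{B_r(x_0)}\subset\Omega$ and $\|\nabla u\|_{L^2(B_r(x_0))}\leq\ve_0$, then
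\begin{align}
&\osc_{B_s(x_0)}u\leq C(s/r)^{1/2}\|\nabla u\|_{L^2(B_r(x_0))}+C'|\log s|\delta(s),\quad s\leq r/4,\label{oscillation}\\
&|\langle T(u),\nabla X\rangle|\leq C'\delta(r)\|\nabla X\|_{L^\infty},\quad X\in C_c^1(B_{r/2}(x_0);\R^2).\label{stress-small}
\end{align}
\end{proposition}

\begin{proof}
Let $\ve_2$ be the constant $\ve_D$ for discs, and let $\ve_0\leq\ve_2/2$. We call a disc in $B_r(x_0)$ good if the oscillation of $u$ on it is at most $\ve_2/2$.

Suppose that $B_\sigma(x)$ is good. For $B_s(y)\subset B_\sigma(x)$ and $\theta\leq1/2$, Lemmas \ref{classical} and \ref{comparison} give
\begin{align*}
\|\nabla u\|_{L^2(B_{\theta s}(y))}\leq C\theta\|\nabla u\|_{L^2(B_s(y))}+C'\delta(s).
\end{align*}
We fix $\theta$ with $C\theta\leq\theta^{1/2}$ and iterate, using $\delta(s')\leq C'(s'/s)^{1/4}\delta(s)$ for $s\leq s'\leq1/e$. For $y\in B_{\sigma/2}(x)$ and $s\leq\sigma/2$, this leads to
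\begin{align*}
\|\nabla u\|_{L^2(B_s(y))}\leq C(s/\sigma)^{1/2}\|\nabla u\|_{L^2(B_\sigma(x))}+C'\delta(s).
\end{align*}
Since $\sum_{j\geq0}\delta(2^{-j}s)\leq C'|\log s|\delta(s)$, summing the Poincar\'e inequality over dyadic discs yields
\begin{align}\label{good-disc}
\osc_{B_s(x)}u\leq C(s/\sigma)^{1/2}\|\nabla u\|_{L^2(B_\sigma(x))}+C'|\log s|\delta(s),\quad s\leq\sigma/2.
\end{align}
We choose $\ve_0$ and $r_0$ so that the right-hand side is at most $\ve_2/40$.

Let $d(x)=r-|x-x_0|$. By uniform continuity, there is $\kappa=2^{-j}$ such that all the discs $B_{\kappa d(x)}(x)$, $x\in B_r(x_0)$, are good. Suppose that $\kappa\leq1/4$. Then $d\geq d(x)/2$ in $B_{2\kappa d(x)}(x)$, and any two points of this disc are joined by at most $17$ steps of length less than $\kappa d(x)/4$. By \eqref{good-disc}, each step changes $u$ by at most $\ve_2/40$. Hence $\kappa$ can be replaced by $2\kappa$, and by induction we reach $\kappa=1/2$. Thus $B_{r/2}(x_0)$ is good. Now \eqref{oscillation} follows from \eqref{good-disc}, and \eqref{stress-small} follows from \eqref{comparison-estimate} because $T(v)$ is divergence-free.
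\end{proof}

\begin{lemma}\label{compactness}
Assume that $\int_\Omega|\nabla u_n|^2\ud x\leq\Lambda$. Let $\tilde u_n=u_n(x_n+\rho_n\,\cdot)$, where either $(x_n,\rho_n)=(0,1)$, or $x_n$ converges in $\Omega$ and $\rho_n\to0$. Along a subsequence, there are a map $\omega$ and a finite set $\Sigma$ such that $\tilde u_n\to\omega$ in $W^{1,2}_{\rm loc}\cap C^0_{\rm loc}$ outside $\Sigma$, and
\begin{align*}
|\nabla\tilde u_n|^2\ud x\rightharpoonup|\nabla\omega|^2\ud x+\sum_{z\in\Sigma}m_z\delta_z,\quad m_z\geq\ve_0^2.
\end{align*}
If $\rho_n\to0$, then $\omega$ is a smooth solution of $\tau(\omega)=0$ in $\R^2\setminus\Sigma$.
\end{lemma}

\begin{proof}
Let $\omega$ be a weak limit, and let $\Sigma$ be the set of atoms of mass at least $\ve_0^2$ of a limit of the measures $|\nabla\tilde u_n|^2\ud x$. Outside $\Sigma$, the sequence is equicontinuous by \eqref{oscillation}, so that it converges locally uniformly. Let $\zeta$ be a cut-off function supported away from $\Sigma$. Testing \eqref{equation} with $\zeta^2(\tilde u_n-\omega)$, we find that
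\begin{align*}
\int\zeta^2\BA(\tilde u_n)\nabla\tilde u_n\cdot\nabla(\tilde u_n-\omega)\ud x\to0,
\end{align*}
which implies the strong convergence. If $\rho_n\to0$, then $\tau(\tilde u_n)\to0$ in $L^1_{\rm loc}$ by \eqref{morrey}, and Lemma \ref{classical} applies to the continuous weak solution $\omega$.
\end{proof}

\section{Energy identity and no-neck property}\label{quantization-section}

This section contains the proof of Theorem \ref{quantization-theorem}. We first reduce the decay along a neck to a bound on the stress tensor at its inner end. We then prove this bound by induction over the bubble tree.

\subsection{Estimates on long annuli}

We place the origin at the center of a disc contained in $\Omega$, and we only consider annuli in this disc. We denote
\begin{align*}
Z(a,b)=\{e^{-b}<|x|<e^{-a}\},\qquad\alpha(t)=\|\nabla u\|_{L^2(Z(t-1,t+1))}.
\end{align*}
Fix a smooth nondecreasing function $\chi$ with $\chi=0$ on $(-\infty,-1/2]$ and $\chi=1$ on $[1/2,\infty)$. Let $X_t(x)=\chi(-\log|x|-t)x$. Since $T$ is trace-free, the Pohozaev integral
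\begin{align*}
P_u(t)=-\langle T(u),\nabla X_t\rangle=\int\chi'(-\log|x|-t)\,T_{\alpha\beta}(u)\frac{x_\alpha x_\beta}{|x|^2}\ud x
\end{align*}
depends only on the values of $u$ in $Z(t-1/2,t+1/2)$.

\begin{lemma}\label{three-annuli}
There exist an integer $H\geq3$ and $\ve\in(0,\ve_0/2)$, depending only on $N$ and $W$, and $t_*=t_*(N,W,K,\gamma)\geq1$, with the following property. If $t\geq t_*$ and $\|\nabla u\|_{L^2(Z(t-H-2,t+H+2))}\leq\ve$, then
\begin{align}
&|P_u(t+1)-P_u(t)|\leq C't^{-\gamma/2},\label{P-step}\\
&\alpha(t)\leq e^{-3H/4}\max_{j\in\mathbb Z,\,|j|\leq H}\alpha(t+j)+C|P_u(t)|^{1/2}+C't^{-\gamma/4}.\label{alpha-step}
\end{align}
\end{lemma}

\begin{proof}
The constants will be chosen in the order $H$, $\ve$, $t_*$, and $C$ does not depend on $H$. We dilate by $e^t$, so that the middle annulus becomes $Z(-1,1)$. The proof has three steps.

{\bf Step 1}. {\it Reduction to an exact solution}. Let $D=Z(-H-1,H+1)$. Applying \eqref{oscillation} on the discs $B_{|x|/2}(x)$, $x\in D$, we get $\osc_Du\leq CH\ve+C't^{1-\gamma/2}$. For small $\ve$ and large $t_*$, Lemma \ref{comparison} provides a solution $v$ with
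\begin{align*}
\|\nabla(u-v)\|_{L^2(D)}+\|T(u)-T(v)\|_{L^1(D)}\leq\eta,\qquad\eta=C't^{-\gamma/2}\leq\ve.
\end{align*}
As $X_1-X_0$ has compact support in $D$, we have $P_v(1)=P_v(0)$. This proves \eqref{P-step}.

Let $M$ be the sum of $\eta$ and the maximum in \eqref{alpha-step}, so that $M\leq2\ve$. Put $\BA_0=\BA(v(1,0))$ and $\CL=\dv(\BA_0\nabla\,\cdot\,)$. By Lemma \ref{classical} and \eqref{equation}, we have in $Z(-H,H)$ that
\begin{align*}
|x||\nabla v|+|x|^2|\nabla^2v|\leq CM,\quad|\BA(v)-\BA_0|\leq CHM,\quad|x|^2|\CL v|\leq CHM^2.
\end{align*}

{\bf Step 2}. {\it The logarithmic mode}. Let $G$ be the fundamental matrix of $\CL$. Its gradient is smooth in $\R^2\setminus\{0\}$ and homogeneous of degree $-1$. In each of the annuli $Z(H-1,H)$ and $Z(-H,-H+1)$, we interpolate between $v$ and its mean there. This gives a smooth map $\tilde v$ on $\R^2$ which equals $v$ in $Z(-H+1,H-1)$ and is locally constant outside $Z(-H,H)$. The $L^1$ norm of $\CL\tilde v$ on the two transition annuli is at most $CM$.

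We evaluate $\nabla\tilde v=\nabla G*\CL\tilde v$ in $Z(-1,1)$. The outer transition annulus contributes at most $Ce^{-H}M$. The inner one contributes $\nabla G\,a$ up to an error $Ce^{-H}M$, where $a\in\R^m$ is the integral of $\CL\tilde v$ over that annulus. The region in between contributes at most $C_HM^2$. Taking $\ve$ so small that $(C_H+H)\ve\leq e^{-2H}$, we arrive at
\begin{align}\label{log-mode}
|\nabla v-\nabla w|\leq Ce^{-H}M\quad\text{in }Z(-1,1),\qquad w=Ga.
\end{align}

{\bf Step 3}. {\it Coercivity of the Pohozaev integral}. By the homogeneity of $\nabla w$, the vector $b=x_\alpha\partial_\alpha w$ is constant, and $w(ex)=w(x)+b$. Since $\CL w=0$ away from the origin, an integration by parts gives
\begin{align*}
\int_{\partial B_1}\BA_0\nabla w\cdot\nabla w=\int_{B_e\setminus B_1}\BA_0\nabla w\cdot\nabla w\,\ud x=b\cdot\int_{\partial B_1}x_\alpha(\BA_0\nabla w)_\alpha.
\end{align*}
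Hence the Pohozaev integral of $w$, computed with the coefficient $\BA_0$, equals
\begin{align*}
P^0=b\cdot\int_{\partial B_1}x_\alpha(\BA_0\nabla w)_\alpha-\frac12\int_{\partial B_1}\BA_0\nabla w\cdot\nabla w=\frac12\int_{\partial B_1}\BA_0\nabla w\cdot\nabla w.
\end{align*}
In particular, $A=\|\nabla w\|_{L^2(Z(-1,1))}$ satisfies $A^2\leq CP^0$. On the other hand, \eqref{log-mode} and $HM\leq2e^{-2H}$ imply
\begin{align*}
|P_v(0)-P^0|\leq C\big(Ae^{-H}M+e^{-2H}M^2\big).
\end{align*}
It follows that $A\leq C|P_v(0)|^{1/2}+Ce^{-H}M$. Returning to $u$ and to the original variables, we obtain
\begin{align*}
\alpha(t)\leq Ce^{-H}M+C|P_u(t)|^{1/2}+C\eta^{1/2}.
\end{align*}
This is \eqref{alpha-step} if $H$ is chosen so that $Ce^{-H}\leq e^{-3H/4}$.
\end{proof}

The constants $H$ and $\ve$ are fixed from now on. It is important that they do not depend on $\gamma$.

\begin{proposition}\label{neck}
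Let $0<\nu\leq\gamma/2-1$ and $0<\varrho<r\leq e^{-t_*}$. Assume that $\|\nabla u\|_{L^2(B_r\setminus B_\varrho)}\leq\ve$, and that
\begin{align*}
|\langle T(u),\nabla X\rangle|\leq K_1|\log\varrho|^{-\nu}\|\nabla X\|_{L^\infty},\quad\forall X\in C_c^1(B_r\cap B_{e^{H+3}\varrho};\R^2).
\end{align*}
Then, with $C''=C''(N,W,K,\gamma,K_1)$, we have for $2\varrho\leq s\leq r/2$ that
\begin{align}\label{neck-estimate}
\|\nabla u\|_{L^2(B_{2s}\setminus B_{s/2})}\leq C''\Big((s/r)^{3/4}+(\varrho/s)^{3/4}+|\log s|^{-\nu/2}\Big).
\end{align}
\end{proposition}

\begin{proof}
Let $t_1=|\log\varrho|-H-2$, and let $t_0$ be the least number in $t_1+\mathbb Z$ with $t_0\geq|\log r|+H+2$. The estimate is trivial if $s/r$ or $\varrho/s$ is bounded below, so we may assume that $t_0<t_1$. Let $I=\{t_0,t_0+1,\dots,t_1\}$. The hypothesis gives $|P_u(t_1)|\leq C''t_1^{-\nu}$. Summing \eqref{P-step}, we get $|P_u(t)|\leq C''t^{-\nu}$ for $t\in I$. Thus \eqref{alpha-step} becomes
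\begin{align*}
\alpha(t)\leq e^{-3H/4}\max_{|j|\leq H}\alpha(t+j)+C''t^{-\nu/2},\quad t\in I.
\end{align*}
We apply this inequality repeatedly, each time at an index where the previous maximum is attained. We stop if this index leaves $I$, and there we use $\alpha\leq\ve$. This takes at least $\min\{t-t_0,t_1-t\}/H$ steps. An index $t'\in I$ reached after $i$ steps satisfies $t\leq(1+iH)t'$. Therefore
\begin{align*}
\alpha(t)\leq\ve e^{-\frac34\min\{t-t_0,\,t_1-t\}}+C''t^{-\nu/2}\sum_{i\geq0}e^{-3iH/4}(1+iH)^{\nu/2},
\end{align*}
which implies \eqref{neck-estimate}.
\end{proof}

\subsection{Bubble tree and proof of Theorem \ref{quantization-theorem}}

We set
\begin{align}\label{exponents}
h_0=\lfloor2\Lambda/\ve^2\rfloor,\qquad\gamma=2+8^{h_0+1},\qquad\nu_h=8^{-h}(\gamma/2-1),
\end{align}
so that $\nu_h\geq4$ for $0\leq h\leq h_0$. In this subsection, $n$ is large, we pass to subsequences without relabeling, and $C$ may depend on the sequence but not on $n$. The proof consists of three steps.

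{\bf Step 1}. {\it Construction of the tree}. A node is a sequence $(x_n,\rho_n)$ as in Lemma \ref{compactness}, with the corresponding $\tilde u_n$, $\omega$ and $\Sigma$. The root is the node $(0,1)$. Each node has one child for every $z\in\Sigma$, which is defined as follows.

Choose $\sigma\leq e^{-t_*}$ so that the closed discs $\overline{B_\sigma(z)}$, $z\in\Sigma$, are disjoint, lie in the domain of $\omega$, and satisfy $\int_{B_\sigma(z)}|\nabla\omega|^2\ud x\leq\ve^2/2$. Let $\lambda_n$ be the least radius for which there is $z_n\in\overline{B_\sigma(z)}$ with
\begin{align}\label{neck-small}
\int_{B_\sigma(z)\setminus B_{\lambda_n}(z_n)}|\nabla\tilde u_n|^2\ud x\leq\ve^2.
\end{align}
By Lemma \ref{compactness} and $m_z>\ve^2$, we have $0<\lambda_n\to0$ and $z_n\to z$. The child is the node $(x_n+\rho_nz_n,\rho_n\lambda_n)$. By \eqref{neck-small}, its concentration points lie in the closed unit disc.

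By the minimality of $\lambda_n$, the integral of $|\nabla\tilde u_n|^2$ over any disc of radius $\lambda_n/2$ in $B_\sigma(z)$ is less than
\begin{align*}
\int_{B_\sigma(z)}|\nabla\tilde u_n|^2\ud x-\ve^2\leq m_z-\ve^2/2+o(1).
\end{align*}
So every concentration point of the child has mass at most $m_z-\ve^2/2$. The tree is therefore finite, with at most $h_0$ generations below the root. The height of a node is the number of generations below it.

{\bf Step 2}. {\it Estimate of the stress tensor}. We claim that for every node of height $h$ other than the root, and for every $R>0$,
\begin{align}\label{stress-node}
|\langle T(\tilde u_n),\nabla X\rangle|\leq C_R|\log\rho_n|^{-\nu_h}\|\nabla X\|_{L^\infty},\quad\forall X\in C_c^1(B_R;\R^2).
\end{align}
We argue by induction on $h$. Write $L=|\log\rho_n|$ and $T=T(\tilde u_n)$, and normalize $\|\nabla X\|_{L^\infty}=1$, so that $|X|\leq2R$. For each $z\in\Sigma$, let $\zeta^s$ be a standard cut-off function which equals one on $B_s(z_n)$ and is supported in $B_{2s}(z_n)$.

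The field $(1-\sum_{z}\zeta^{\sigma/8})X$ is supported in a fixed compact set disjoint from $\Sigma$. By a fixed partition of unity and \eqref{stress-small}, it contributes at most $CL^{-\gamma/2}$. This settles the case $h=0$, in which $\Sigma$ is empty.

Let $h\geq1$ and $\nu=\nu_{h-1}$, and fix $z\in\Sigma$. It remains to estimate the contribution of $\zeta^{\sigma/8}X$. Let $2\lambda_n\leq s\leq\sigma/8$. In view of \eqref{neck-small}, we can cover the support of $\zeta^{\sigma/8}-\zeta^s$ by discs on which \eqref{stress-small} holds, using a bounded number of discs of radius comparable to $r$ for each dyadic distance $r$ from $z_n$. With a subordinate partition of unity, we obtain for every $C^1$ field $Y$ that
\begin{align}\label{dyadic}
\big|\big\langle T,\nabla\big((\zeta^{\sigma/8}-\zeta^s)Y\big)\big\rangle\big|
&\leq C\sum_{s\leq r=2^{-j}\leq\sigma}\delta(\rho_nr)\Big(\|\nabla Y\|_{L^\infty}+\frac{|Y(z_n)|}{r}\Big)\nonumber\\
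&\leq CL^{-\nu}\Big(\|\nabla Y\|_{L^\infty}+\frac{|Y(z_n)|}{s}\Big),
\end{align}
where we have used $\nu\leq\gamma/2-1$. The induction hypothesis for the child, together with $|\log(\rho_n\lambda_n)|\geq L$, gives
\begin{align}\label{child}
\big|\big\langle T,\nabla(\zeta^{2\lambda_n}Y)\big\rangle\big|\leq CL^{-\nu}\Big(\|\nabla Y\|_{L^\infty}+\frac{|Y(z_n)|}{\lambda_n}\Big).
\end{align}
We split $X$ into $X-X(z_n)$ and the constant field $X(z_n)$. By \eqref{dyadic} with $s=2\lambda_n$ and \eqref{child}, the first part contributes at most $CL^{-\nu}$, and the second part contributes at most $CL^{-\nu}/\lambda_n$. Put $\kappa=L^{-\nu/4}$. If $\lambda_n>\kappa^2$, both contributions are at most $CL^{-\nu/2}$.

If $\lambda_n\leq\kappa^2$, we estimate the constant part differently, by stopping at the radius $s=\kappa$ in the neck. By the induction hypothesis, Proposition \ref{neck} applies to $u_n$ with $r=\rho_n\sigma/2$ and $\varrho=\rho_n\lambda_n$. It yields
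\begin{align*}
\big|\big\langle T,\nabla\big(\zeta^\kappa X(z_n)\big)\big\rangle\big|
&\leq\frac C\kappa\int_{B_{2\kappa}(z_n)\setminus B_\kappa(z_n)}|\nabla\tilde u_n|^2\ud x\\
&\leq\frac C\kappa\Big(\kappa^{3/2}+(\lambda_n/\kappa)^{3/2}+L^{-\nu}\Big)\leq C\kappa^{1/2}.
\end{align*}
By \eqref{dyadic}, the rest of the constant part contributes at most $CL^{-\nu}/\kappa=C\kappa^3$. In all cases the total is at most $C\kappa^{1/2}=CL^{-\nu_h}$. This proves \eqref{stress-node}.

{\bf Step 3}. {\it Passage to the limit}. Consider any node, including the root, and a point $z\in\Sigma$. By \eqref{exponents} and \eqref{stress-node} for the child, the estimate \eqref{neck-estimate} holds on the corresponding neck with $\nu=4$. By \eqref{oscillation} and $\gamma/2-1\geq4$, the oscillation on each dyadic annulus away from the two ends obeys the same bound. Let $\mathcal N_{n,R}=B_{1/R}(z_n)\setminus B_{R\lambda_n}(z_n)$, with $R$ large. Summing over the dyadic annuli, we conclude that
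\begin{align}\label{neck-vanishes}
\limsup_{n\to\infty}\Big(\|\nabla\tilde u_n\|_{L^2(\mathcal N_{n,R})}+\osc_{\mathcal N_{n,R}}\tilde u_n\Big)\leq C\Big(R^{-3/4}+\frac1{\log R}\Big),
\end{align}
where $C$ does not depend on $R$.

Let $\omega'$ be the limit map of the child. It follows from \eqref{neck-vanishes} that $\omega$ extends continuously to $z$, that $\omega'(\infty)$ exists, and that $\omega'(\infty)=\omega(z)$. Except at the root, the limit maps are thus continuous, have finite energy, and solve $\tau=0$ outside finite sets. Since points have zero capacity, they are weak solutions on $\R^2$, and they are smooth by Lemma \ref{classical}. Let $\omega_1,\dots,\omega_l$ be the nonconstant ones, and let $u$ be the limit map of the root. The relation \eqref{separation} holds by construction.

Finally, we prove by induction on the height that \eqref{identity} and \eqref{no-neck} hold at every node, with $\tilde u_n$ and $\omega$ in place of $u_n$ and $u$, and with the sums taken over the descendants. Outside the discs $B_{1/R}(z_n)$, we use Lemma \ref{compactness}, and the terms of the descendants tend to zero. In $B_{R\lambda_n}(z_n)$, we use the induction hypothesis and $\omega(z)=\omega'(\infty)$. In $\mathcal N_{n,R}$, the energy and the oscillation of each term tend to zero as $n\to\infty$ and then $R\to\infty$, by \eqref{neck-vanishes}. At the root, we obtain Theorem \ref{quantization-theorem}.\qed

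\section{Optimality of the integrability condition}\label{optimal-section}

The purpose of this section is to prove Theorem \ref{optimal-theorem}. The main point is the following family of examples.

\subsection{Necks held by a tree of bubbles}

\begin{proposition}\label{example}
Let $k\geq1$ be an integer and $L_n\to\infty$. After passing to a subsequence of $(L_n)$, there exist a smooth closed Riemannian manifold $(N,g)$ and smooth maps $u_n:B_1\to N$ of bounded Dirichlet energy such that
\begin{align}\label{example-bounds}
\|\tau(u_n)\|_{L^1}\leq CL_n^{-2^{k-1}},\qquad\|\tau(u_n)\|_{L^\infty}\leq e^{L_n},
\end{align}
and no subsequence of $(u_n)$ satisfies the energy identity.
\end{proposition}

\begin{proof}
Here $\tau$ is the usual tension field, which agrees with \eqref{tension} after an isometric embedding of $N$. The constants depend only on $k$. We identify $\R^2$ with $\BC$, write $\partial=\partial/\partial z$, and recall that the Hopf differential $g(\partial u,\partial u)$ is holomorphic if and only if $\tau(u)$ is orthogonal to the image of $\ud u$.

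Let $\BS=\BC\cup\{\infty\}$ carry a smooth conformal metric which equals $|\ud w|^2$ for $|w|\leq3$ and $|\ud(1/w)|^2$ for $|w|\geq5$. We take
\begin{align*}
N=(\R/2\pi\mathbb Z)^2\times\BS^k,
\end{align*}
with coordinates $(\theta,y_0,y_1,\dots,y_k)$, and denote the product metric by $g_0$. We proceed in four steps.

{\bf Step 1}. {\it The building block}. Fix a smooth real function $\ell$ on $\BC$ with $\ell=0$ for $|z|\leq3$ and $\ell=\log|z|^2$ for $|z|\geq5$. For small $b>0$, let
\begin{align*}
Q_b(z)=\frac{b^2(z^2-1+b^2)}{(z^2-1)^2}.
\end{align*}
The function $b^2-z^2Q_b$ is holomorphic for $|z|>1$, and it is $O(b^2|z|^{-2})$ at infinity. So it has a primitive $\psi_b$ which vanishes at infinity. We define
\begin{align*}
w_b(z)=z+\frac{b^2}2\log\Big|\frac{z-1}{z+1}\Big|^2\quad(|z|\leq3),\qquad\frac1{w_b(z)}=\frac1z+\overline{\psi_b(z)}\quad(|z|\geq5),
\end{align*}
and we interpolate between these two formulas for $w_b$ by a fixed cut-off function. As $b\to0$, $w_b$ converges smoothly to the identity of $\BS$ away from $\pm1$. Both formulas are harmonic functions, and a direct calculation gives
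\begin{align*}
\partial w_b\,\partial\overline{w_b}=Q_b\quad(|z|\leq3),\qquad\partial(1/w_b)\,\partial\overline{(1/w_b)}+(b\,\partial\ell)^2=Q_b\quad(|z|\geq5).
\end{align*}
We will use $w_b$ only outside small discs around $\pm1$, chosen so that $w_b$ is uniformly close to the identity. There the map $(b\ell,w_b)$ into $\R\times\BS$ is harmonic with Hopf differential $Q_b$, except in the annulus $\mathcal A=\{5/2\leq|z|\leq11/2\}$. It has a logarithmic end of strength $b$ at infinity, and two of strength $b^2/2$ at $\pm1$.

{\bf Step 2}. {\it Gluing the blocks}. For a large parameter $L$, put
\begin{align*}
b_0=L^{-1/2},\qquad b_{j+1}=b_j^2/2,\qquad\lambda=b_k^2,\qquad\rho=e^{-L/4}.
\end{align*}
Then $b_k\leq L^{-2^{k-1}}$, and $b_0|\log\lambda|\to0$ as $L\to\infty$. We define maps $V_j:\BC\to\BS^{k-j}$, with components $(y_{j+1},\dots,y_k)$, by descending induction. The map $V_k$ has no components. For $0\leq j<k$, let
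\begin{align*}
V_j(z)&=\big(w_{b_j}(z),\infty,\dots,\infty\big),&&\text{if }|z-1|,|z+1|\geq2\sqrt\lambda,\\
V_j(\pm1+\lambda\zeta)&=\Big(\pm\big[1+b_{j+1}\log(\lambda^2/4)+b_{j+1}\ell(\zeta)\big],V_{j+1}(\zeta)\Big),&&\text{if }|\lambda\zeta|\leq\sqrt\lambda.
\end{align*}
In the annuli $\sqrt\lambda\leq|z\mp1|\leq2\sqrt\lambda$, both expressions are harmonic in the flat coordinates $y_{j+1},1/y_{j+2},\dots,1/y_k$. Their logarithmic terms agree, so that their difference is $O(\sqrt\lambda)$, with gradient $O(1)$. We interpolate between them by a cut-off function at the scale $\sqrt\lambda$. This creates a tension of $L^1$ norm $O(\sqrt\lambda)=O(b_k)$.

Let $\theta_n=1/n$, and choose disjoint open intervals $I_n\ni\theta_n$ in $(0,2)$. On $B_1$ we set
\begin{align*}
u(x)=\big(\theta_n,\ b_0\ell(x/\rho)+b_0\log\rho^2,\ V_0(x/\rho)\big).
\end{align*}
For each $j<k$, this map contains $2^j$ copies of the block $(b_j\ell,w_{b_j})$. They are labeled by the signs $\sigma_1,\dots,\sigma_j\in\{\pm1\}$ to which $y_1,\dots,y_j$ are close. In such a copy, $y_{j+1}=w_{b_j}$, the coordinate $y_j$ is a constant plus $\pm b_j\ell$ and stays in a flat region, and all the other coordinates are constant.

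The energy of $V_0$ is bounded, since $b_0^2|\log\lambda|\to0$. As $y_0=b_0\log|x|^2$ for $|x|\geq5\rho$, we have
\begin{align}\label{lost-energy}
|\nabla y_0|\leq\frac{Cb_0}{|x|},\qquad\frac12|\nabla y_0|^2\ud x\rightharpoonup\pi\delta_0\quad\text{as }L\to\infty.
\end{align}
Outside the $2^k-1$ copies of $\mathcal A$, the tension of $u$ comes only from the gluing annuli and from the innermost functions $b_k\ell$. Its $L^1$ norm there is at most $Cb_k$. Its supremum there is at most $C\rho^{-2}\lambda^{-2k}$, which is less than $e^L$ for large $L$.

{\bf Step 3}. {\it Correction of the metric}. We remove the tension in the copies of $\mathcal A$ by a small change of $g_0$. To the block with labels $\sigma_1,\dots,\sigma_j$, we associate the open set
\begin{align*}
O=\big\{\theta\in I_n,\ |y_i-\sigma_i|<1/4\ (1\leq i\leq j),\ 2<|y_{j+1}|<6\big\}.
\end{align*}
These sets are mutually disjoint. For large $L$, the image of $u$ meets $O$ only in that block, and the intersection is a graph $S$ over the variable $y_{j+1}$. Up to a translation in $y_0$, the block converges smoothly near $\mathcal A$, as $L\to\infty$, to the conformal and totally geodesic embedding $y_{j+1}=z$.

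In the variable $z$ of the block, the symmetric tensor
\begin{align*}
2\,{\rm Re}\big[\big(Q_{b_j}-g_0(\partial u,\partial u)\big)\ud z^2\big]
\end{align*}
is supported in $\mathcal A$. We pull it back to $O$ by $z=w_{b_j}^{-1}(y_{j+1})$, multiply it by a cut-off function of $\theta,y_1,\dots,y_j$ that equals one near $S$, and add the result to $g_0$. With respect to the new metric $g'$, the Hopf differential of $u$ is $Q_{b_j}$, which is holomorphic near $\mathcal A$. Hence the tension field $\tau'$ of $u$ for $g'$ is normal to $S$, and on $S$ it is supported in the image of $\mathcal A$.

We can therefore choose $\phi\in C_c^\infty(O)$ with $\phi=0$ and ${\rm grad}_{g'}\phi=\tau'/|\nabla u|_{g'}^2$ on $S$. For the metric $e^{2\phi}g'$, the tension field on $S$ is
\begin{align*}
\tau'+2\,\ud\phi(\partial_\alpha u)\partial_\alpha u-|\nabla u|_{g'}^2\,{\rm grad}_{g'}\phi=0.
\end{align*}
Doing this in all the sets $O$, we obtain a metric $g_n$ which equals $g_0$ outside them. For fixed $n$, both corrections can be taken to tend to zero in $C^\infty$ as $L\to\infty$. We choose $L$ from the given sequence so large that $\|g_n-g_0\|_{C^n}\leq2^{-n}$, rename it $L_n$, and call the corresponding map $u_n$. Then
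\begin{align*}
g=g_0+\sum_n(g_n-g_0)
\end{align*}
is a smooth metric, which equals $g_n$ where $\theta\in I_n$ and equals $g_0$ where $\theta=0$. By Step 2, the maps $u_n$ into $(N,g)$ have bounded energy and satisfy \eqref{example-bounds}.

{\bf Step 4}. {\it Failure of the energy identity}. Along any subsequence, let $\mu$ be a limit of the $g_0$-energy measures of the components $(y_1,\dots,y_k)$ of $u_n$. By \eqref{lost-energy}, the energy measures of $u_n$ converge to $\mu+\pi\delta_0$. The pointwise bound in \eqref{lost-energy} shows that $\nabla y_0\to0$ in $L^1_{\rm loc}$ after any translations and dilations. Hence $\theta=0$ and $y_0$ is constant, for the weak limit $u$ and for every weak limit $\omega_i$ of rescaled maps. By \eqref{separation} and weak lower semicontinuity on disjoint regions, the right-hand side of \eqref{identity} is at most $\mu$. So \eqref{identity} fails.
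\end{proof}

\subsection{Proof of Theorem \ref{optimal-theorem}}

Assume (i), and let $\gamma$ be given by Theorem \ref{quantization-theorem} for a sequence satisfying \eqref{orlicz}. For small $s$, we have $\Phi(t)\geq t|\log s|^\gamma$ whenever $t\geq1/s$. Therefore
\begin{align*}
\int_{B_s(x)}|\tau(u_n)|\ud x\leq\pi s+|\log s|^{-\gamma}\int_\Omega\Phi(|\tau(u_n)|)\ud x.
\end{align*}
For the remaining radii, we use $t\leq C+\Phi(t)$. Thus \eqref{morrey} holds, and (ii) follows. Clearly (ii) implies (iii).

If (i) fails, there are $\gamma>0$ and $L_n\to\infty$ with $e^{-L_n}\Phi(e^{L_n})\leq CL_n^\gamma$. We apply Proposition \ref{example} with $2^{k-1}\geq\gamma$. Since $\Phi(t)/t$ is nondecreasing, \eqref{example-bounds} gives
\begin{align*}
\int_{B_1}\Phi(|\tau(u_n)|)\ud x\leq e^{-L_n}\Phi(e^{L_n})\|\tau(u_n)\|_{L^1}\leq C.
\end{align*}
Embedding $(N,g)$ isometrically by Nash's theorem, we see that (iii) fails.\qed

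\section{Existence of bubbles}\label{existence-section}

In this section, we prove Theorem \ref{existence-theorem}. We assume that there is no bubble, and we show that $\pi_{k+2}(N)=0$ for all $k\geq0$.

Represent a class in $\pi_{k+2}(N,p)$ by a smooth map $f:\R^k\times\R^2\to N$ that equals $p$ outside the unit ball. Let $Y=\R^k\cup\{\infty\}=S^k$ if $k\geq1$, and let $Y$ be a point if $k=0$. On the torus $\BT^2=\R^2/\mathbb Z^2$, we consider for $q\in Y$ and small $\rho>0$ the gradient flow
\begin{align}\label{flow}
\partial_tu=\tau(u),\qquad u(x,0)=f(q,x/\rho)\quad\text{for }x\in[-1/2,1/2]^2.
\end{align}
The initial data satisfy $E(u(0))\leq C$ and $\|u(0)-p\|_{L^2}\leq C\rho$. Here and below, $C$ may depend on $f$, but not on $q$ or $\rho$.

{\bf Step 1}. {\it Global existence}. By \eqref{equation}, the flow is a strongly parabolic quasilinear system in $\R^m$. It has a unique smooth local solution, which depends continuously on the data and can be continued as long as a $C^{1,\beta}$ norm with $\beta>0$ stays bounded \cite[Chapter 15]{Taylor}. While the solution is close to $N$, we test the equation with $d=u-\Pi(u)$. By \eqref{splitting},
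\begin{align*}
\frac12\frac{\ud}{\ud t}\|d\|_{L^2}^2=-\|\nabla d\|_{L^2}^2,
\end{align*}
so that $u$ remains in $N$. Moreover, $\frac{\ud}{\ud t}E(u)=-\|\partial_tu\|_{L^2}^2$.

A bound on $|\nabla u|$ implies a $C^{1/2}$ bound in time, as one sees by testing the equation with mollifiers. The system is then in divergence form with H\"older coefficients and a bounded right-hand side. The parabolic Schauder estimates \cite{Schlag} give interior H\"older bounds on $\nabla u$.

Suppose that the maximal time $T^*$ is finite. Then there are $x_n$ and $t_n\uparrow T^*$ with
\begin{align*}
r_n^{-1}=|\nabla u(x_n,t_n)|=\max_{t\leq t_n}\|\nabla u(t)\|_{L^\infty}\to\infty.
\end{align*}
A subsequence of $u(x_n+r_nx,t_n+r_n^2t)$ converges locally uniformly on $\R^2\times(-\infty,0]$, together with its spatial gradient. The limit is independent of $t$, since $\partial_tu\in L^2(\BT^2\times(0,T^*))$. It has finite energy, and its gradient has length one at the origin. By Lemma \ref{classical} it is a bubble, contrary to our assumption. Hence $T^*=\infty$.

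{\bf Step 2}. {\it Decay of the energy}. We claim that
\begin{align}\label{decay}
\sup_{q\in Y}\big(E(u(1))+\|u(1)-p\|_{L^2}\big)\to0\quad\text{as }\rho\to0.
\end{align}
Hardy's inequality gives
\begin{align*}
\int_0^1t^{-2}\|u(t)-u(0)\|_{L^2}^2\ud t\leq4\int_0^1\|\partial_tu\|_{L^2}^2\ud t\leq C,
\end{align*}
and therefore
\begin{align*}
\int_{\rho^2}^1\Big(\frac1t\|u(t)-p\|_{L^2}^2+t\|\tau(u(t))\|_{L^2}^2\Big)\frac{\ud t}t\leq C.
\end{align*}
So there is $t\in[\rho^2,1]$ for which the map $v(x)=u(\sqrt t\,x,t)$, defined on a torus of side $t^{-1/2}\geq1$, satisfies
\begin{align*}
\|v-p\|_{L^2}^2+\|\tau(v)\|_{L^2}^2\leq C/|\log\rho|.
\end{align*}
Take any sequence of such maps with $\rho\to0$, translate them arbitrarily, and restrict them to $B_1$. The $L^2$ bound on the tension implies \eqref{morrey} for every $\gamma$. Since there is no bubble, Theorem \ref{quantization-theorem} shows that a subsequence converges locally uniformly, and the limit must be $p$. It follows that $\|v-p\|_{L^\infty}\to0$, uniformly in $q$. Testing \eqref{equation} with $v-p$, we obtain
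\begin{align*}
E(u(t))=E(v)\leq C\|v-p\|_{L^\infty}\|\nabla v\|_{L^2}^2+\|\tau(v)\|_{L^2}\|v-p\|_{L^2}\to0.
\end{align*}
As $E(u(1))\leq E(u(t))$ and $\|u(1)-u(t)\|_{L^2}^2\leq E(u(t))$, this proves \eqref{decay}.

{\bf Step 3}. {\it Contraction of the family}. We use the averaging argument of Schoen and Uhlenbeck \cite{SchU}. For $0<s\leq1$, let $u_s(x)$ be the mean of $u(1)$ over the square $x+[0,s]^2$. By the Poincar\'e inequality,
\begin{align*}
{\rm dist}(u_s(x),N)\leq C\|\nabla u(1)\|_{L^2}.
\end{align*}
For small $\rho$, it follows from \eqref{decay} that $\Pi(u_s)$ is a homotopy, continuous in $q$, from $u(1)$ to a constant close to $p$. Together with the flow, this shows that the initial map $Y\times\BT^2\to N$ is null-homotopic.

This map is the composition of $f$ with the map $Y\times\BT^2\to S^{k+2}$ that collapses the complement of the top cell. The top cell of a product of spheres splits off after one suspension \cite[Proposition 4I.1]{Hatcher}, so that the suspension of its attaching map is null-homotopic. By the Puppe sequence, the induced map $\pi_{k+2}(N)\to[Y\times\BT^2,N]$ has trivial kernel. Hence $[f]=0$, and Theorem \ref{existence-theorem} follows.\qed

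\end{document}
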